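\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NUBG}{\mathrm{NUBG}}
\newcommand{\SNUBG}{\mathrm{SNUBG}}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\cost}{cost}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Hyperbolic intersection graphs and Euclidean boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak proved that noisy uniform ball graphs in the hyperbolic space
$\Hyp^d$ have clique-weighted separators and tree decompositions of weight
$O(n^{1-1/(d-1)})$ if $d\geq3$ and $O(\log^2 n)$ if $d=2$, and that shallow
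graphs in $\Hyp^2$ have treewidth $O(\log n)$. We derive all of these bounds
from one short construction. Draw the balls in the half-space model, enclose
them in a Euclidean cube, and keep cutting boxes in the middle third of their
longest side, as cheaply as possible. The recursion tree is the tree
decomposition.

The proof needs no centerpoint, no planarity or isoperimetric inequality, and
no conversion of separators into treewidth. It also improves the balance of
the separator to $1/2$, and when an embedding is given it runs in
deterministic polynomial time in every fixed dimension.
\end{abstract}

\section{Introduction}

Many graph problems are easier on ball graphs in hyperbolic space than on their
Euclidean counterparts. Kisfaludi-Bak~\cite{KB20} showed that from this point
of view $\Hyp^d$ behaves like $\Reals^{d-1}$ when $d\geq3$, and that in
$\Hyp^2$ problems such as \textsc{Independent Set} have quasi-polynomial
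algorithms. These algorithms rest on separator and treewidth theorems, for
which we give a simpler proof.

The original proof has two branches. The first passes a random hyperplane
through a centerpoint and estimates, by hyperbolic trigonometry, how many tiles
of a tiling it comes close to. This gives a balanced separator, and recursion
gives a tree decomposition. In the plane the recursion loses a logarithmic
factor. The second branch recovers this factor using regular tilings, the
isoperimetric inequality, the treewidth of $k$-outerplanar graphs, and graph
powers.

Other proofs are known for parts of the result. Benjamini, Schramm and
Tim\'ar~\cite{BST12} had obtained the unweighted separator bounds for tiling
graphs, also with random hyperplanes, adapting Miller et al.~\cite{MTTV97}.
Bl\"asius et al.~\cite{BHKWW25} find a separating line for disks of any
common radius in $\Hyp^2$. As noted in~\cite{BDHM26}, a treewidth bound then
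follows from the theorem of Dvo\v{r}\'ak and Norin~\cite{DN19}. For planar
graphs, Kopczy\'nski~\cite{Kop20} obtains logarithmic treewidth from the grid
minor theorem, and MacManus and Miraftab~\cite{MM26} treat subgraphs of
Gromov-hyperbolic planar and apex-minor-free graphs. Each of these routes
either starts by finding balanced separators or relies on the structure of
planar or minor-free graphs. Ours does neither.

We use the terminology of~\cite{KB20}. Fix constants $d\geq2$, $\rho>0$,
$\nu\geq1$ and $k\geq1$; the $O$-notation may depend on them. Throughout, $G$
has $n\geq2$ vertices, and logarithms have base $2$. We write
$G\in\NUBG_{\Hyp^d}(\rho,\nu)$, and call $G$ a \emph{noisy uniform ball graph},
if its vertices can be placed in $\Hyp^d$ so that vertices at distance less
than $2\rho$ are adjacent and vertices at distance more than $2\rho\nu$ are
not. Such a placement is an \emph{embedding}. If some embedding puts at most
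$k$ vertices in every ball of radius $\rho$, then the embedding and the graph
are \emph{shallow}, and we write $G\in\SNUBG_{\Hyp^d}(\rho,\nu,k)$.

For a partition $\cP$ of $V(G)$, the graph $G_\cP$ has the classes as its
vertices, two classes being adjacent if an edge of $G$ joins them. A set
$S\subseteq\cP$ has \emph{weight} $\gamma(S)=\sum_{C\in S}\log(|C|+1)$. It is a
\emph{$\beta$-balanced separator} if every component of $G-\bigcup S$ has at
most $\beta n$ vertices. The \emph{$\cP$-flattened treewidth} of
$G$~\cite{BBKMZ20} is the least $t$ such that $G_\cP$ has a tree decomposition
with all bags of weight at most $t$. A \emph{greedy partition} is obtained from
a maximal independent set by assigning every other vertex to one of its
neighbors in that set.

\paragraph*{Our contribution.}
We prove the following two theorems, in which
\[
f(n)=\begin{cases}\log n&\text{if }d=2,\\ n^{1-1/(d-1)}&\text{if }d\geq3.\end{cases}
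\]

\begin{theorem}\label{thm:sep}
Every $G\in\NUBG_{\Hyp^d}(\rho,\nu)$ has a partition $\cP$ into cliques and a
$\frac12$-balanced separator $S\subseteq\cP$ of size $O(f(n))$. The weight of
$S$ is $O(\log^2n)$ if $d=2$ and $O(f(n))$ if $d\geq3$. From $G$ and an
embedding, $\cP$ and $S$ can be computed deterministically in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:tw}
Let $G\in\NUBG_{\Hyp^d}(\rho,\nu)$.
\begin{enumerate}
\item[(i)] If $G\in\SNUBG_{\Hyp^d}(\rho,\nu,k)$, then $G$ has treewidth
$O(f(n))$.
\item[(ii)] If $\cP$ is any greedy partition, or the clique partition of
Theorem~\ref{thm:sep}, then the $\cP$-flattened treewidth of $G$ is
$O(\log^2n)$ if $d=2$ and $O(f(n))$ if $d\geq3$.
\end{enumerate}
Decompositions with these bounds can be computed from $G$ (and $\cP$) alone in
$2^{O(f(n))}$ time, which is polynomial for $d=2$. Given an embedding (a
shallow one in (i)), they can be computed in polynomial time for every $d$.
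Both algorithms are deterministic.
\end{theorem}

These contain the separator theorem and the treewidth theorem from the
introduction of~\cite{KB20}, as well as the four-part main theorem in its
Section~4.\footnote{The two parts of that theorem with the bound
$O(n^{1-1/(d-1)})$ concern $d\geq3$, as in their proof. The applications and
the ETH lower bounds of~\cite{KB20} are separate results that we do not
revisit.} They are slightly stronger. The original separator is
$\frac{d}{d+1}$-balanced and is found by a randomized algorithm, and the
original time bound for greedy partitions in $\Hyp^2$ is $n^{O(\log n)}$.

The idea is to give up on balance. A cut that need not split the vertices
evenly need not pass through any special point, so a random axis-parallel cut
will do (Lemma~\ref{lem:wall}). The recursion may then be very deep. This is
harmless because a box has only $2d$ facets, so every bag is paid for by at
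most $2d+1$ cuts (Lemma~\ref{lem:tree}). The balanced separator comes last, as
one of the bags.

Several ingredients are borrowed. Splitting boxes in the middle third goes back
to the fair splits of Callahan and Kosaraju~\cite{CK95} and to
Arora~\cite{Arora96}. The cells in Lemma~\ref{lem:wall} imitate the binary
tiling (see~\cite{CFKP97}), which is also used in~\cite{KB20}. Setting an
exponentially growing number of cells against an exponentially small hitting
probability is the calculation of~\cite{BST12,KB20}. Hierarchies of boxes in
the half-space model appear in the hyperbolic quadtree of~\cite{KW23} and, with
random shifts, in the TSP algorithm of~\cite{KOSW26}. To our knowledge they
have not been used to prove these treewidth bounds.

The existence statements are proved from scratch. The only outside result that
we use, apart from the definition and basic formulas of the half-space model,
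is a general treewidth approximation algorithm, and it is needed only for
computing without an embedding.

\section{Balls and a cheap wall in \texorpdfstring{$\Hyp^d$}{hyperbolic space}}

We identify $\Hyp^d$ with the half-space
$\{(x,z): x\in\Reals^{d-1},\,z>0\}$ and call $z$ the \emph{height}. Hyperbolic
length is Euclidean length divided by height. The hyperbolic ball with center
$(x,h)$ and radius $r$ is the Euclidean ball with center $(x,h\cosh r)$ and
radius $h\sinh r$, whose lowest point has height $he^{-r}$; see~\cite{CFKP97}
for background. All balls are closed. Two facts follow at once.
\begin{enumerate}
\item[(H1)] A Euclidean convex set of Euclidean diameter at most $s\sqrt d$
that lies at height at least $s$ has hyperbolic diameter at most $\sqrt d$.
\item[(H2)] A ball of hyperbolic radius $r$ that contains a point of height $z$
has Euclidean diameter at most $e^{2r}z$.
\end{enumerate}

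\subsection{Partitions and their balls}

Fix an embedding of $G$, and identify vertices with their positions. We handle
three kinds of partition $\cP$ together. In each of them, every class has a
distinguished vertex, its \emph{leader}.
\begin{enumerate}
\item[(a)] The partition into singletons, if the embedding is shallow.
\item[(b)] A greedy partition. The leaders are the vertices of the independent
set, so they are at least $2\rho$ apart.
\item[(c)] The following partition. While some vertex is unassigned, make it
the leader of a new class that consists of all unassigned vertices at distance
less than $\rho$ from it. The classes are cliques, and the leaders are at least
$\rho$ apart.
\end{enumerate}
Let $R=3\rho\nu$, and for $C\in\cP$ let $B_C$ be the ball of hyperbolic radius
$R$ around the leader of $C$.

\begin{lemma}\label{lem:balls}
If $C$ and $C'$ are adjacent in $G_\cP$, then $B_C$ and $B_{C'}$ intersect.
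Moreover, there is a constant $c$ such that every set of hyperbolic diameter at
most $\sqrt d$ meets $B_C$ for at most $c$ classes $C$.
\end{lemma}

\begin{proof}
Every vertex is within distance $2\rho\nu$ of its leader, so the leaders of
adjacent classes are within distance $6\rho\nu=2R$ of each other. For the
second claim, the leaders in question lie in one ball of radius $R+\sqrt d$.
All such balls are compact and congruent, so each is covered by a constant
number of balls of radius $\rho/3$. A ball of radius $\rho/3$ contains at most
$k$ leaders in case (a), and at most one in cases (b) and (c).
\end{proof}

\subsection{Every box has a cheap wall}

Let $w(C)=1$ if $d=2$, and $w(C)=\lceil\log(|C|+1)\rceil$ if $d\geq3$. For
$S\subseteq\cP$ write $w(S)=\sum_{C\in S}w(C)$. The \emph{cost} of a set
$X\subseteq\Reals^d$ is
\[
\cost(X)=w\big(\{C\in\cP : B_C\cap X\neq\emptyset\}\big).
\]
A \emph{box} is a product of $d$ closed intervals of positive finite length; it
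may extend below height $0$. A \emph{wall} of a box is its intersection with a
hyperplane that crosses a longest side perpendicularly, in the middle third of
that side. A wall splits the box into two boxes with disjoint interiors.

\begin{lemma}\label{lem:wall}
Every box $U$ has a wall of cost $O(f(n))$.
\end{lemma}

\begin{proof}
Let $m=d-1$. Fix a longest side of $U$, let $\ell$ be its length, and choose
the position of the wall uniformly at random from its middle third. We bound
the expected cost.

Divide the part of $U$ above height $0$ into \emph{cells}, some possibly empty.
The only cell of level $0$ is $U\cap\{z\geq\ell\}$. For $j\geq1$, the $2^{jm}$
cells of level $j$ are obtained from
$U\cap\{2^{-j}\ell\leq z<2^{1-j}\ell\}$ by dividing each of the $m$ horizontal
sides into $2^j$ equal parts. A cell of level $j\geq0$ has all sides at most
$2^{-j}\ell$ and lies at height at least $2^{-j}\ell$. By (H1) and
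Lemma~\ref{lem:balls}, it meets at most $c$ balls.

Only balls that meet $U$ can meet the wall. The \emph{level} of such a ball is
the least level of a cell that it meets. List the corresponding classes as
$C_1,\dots,C_N$ in order of non-decreasing level, where $N\leq n$, and let
$p_i$ be the probability that the wall meets $B_{C_i}$. Suppose that $B_{C_i}$
has level $j$. Then
\[
i\leq c\,(1+2^m+\dots+2^{jm})\leq 2c\cdot2^{jm}.
\]
If $j\geq1$, then by (H2) the ball has Euclidean diameter $O(2^{-j}\ell)$. The
wall is chosen from an interval of length $\ell/3$, so $p_i=O(2^{-j})$. This
last bound is trivial for $j=0$. Hence
\[
p_i=O(i^{-1/m}).
\]
If $d=2$, the expected cost is $\sum_i p_i=O(\sum_{i\leq n}1/i)=O(\log n)$. If
$d\geq3$, then $w(C)^3=O(|C|)$ and $\frac3{2m}<1$, so by H\"older's inequality
the expected cost is
\[
\sum_i w(C_i)\,p_i\leq\Big(\sum_i w(C_i)^3\Big)^{1/3}\Big(\sum_i p_i^{3/2}\Big)^{2/3}
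=O\Big(n^{1/3}\big(n^{1-\frac3{2m}}\big)^{2/3}\Big)=O(n^{1-1/m}).\qedhere
\]
\end{proof}

\section{Treewidth bounds and the separator}\label{sec:tw}

Recall that a \emph{tree decomposition} of a graph assigns a set of vertices
$\sigma(t)$, called a \emph{bag}, to each node $t$ of a tree, so that every
vertex lies in a bag, the two ends of every edge lie in a common bag, and the
nodes whose bags contain a given vertex form a subtree. Its \emph{width} is the
largest bag size minus one, and \emph{treewidth} is the least possible width.

\begin{lemma}\label{lem:tree}
The graph $G_\cP$ has a tree decomposition in which every bag $S$ satisfies
$w(S)=O(f(n))$.
\end{lemma}

\begin{proof}
We build a rooted tree of boxes. The root $U_0$ is a cube that has all the
balls $B_C$ in its interior. If a box $U$ has some ball in its interior, split
it into two children along a cheapest wall $W_U$. Otherwise $U$ is a leaf, and
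we set $W_U=\emptyset$. If the longest side of a box is $\ell$, then $d$ splits
later it is at most $\frac23\ell$, since splitting a side of length at most
$\ell$ leaves pieces of length at most $\frac23\ell$, and longer sides are
split first. So the tree is finite. Define
\[
\sigma(U)=\{C\in\cP : B_C\text{ meets }\bd U\cup W_U\}.
\]
We will use that a ball, being connected, lies in the interior of $U$ if it
meets $U$ but not $\bd U$.

\emph{The bags are light.} Each of the $2d$ facets of $U$ lies in $\bd U_0$,
which has cost $0$, or in the wall of an ancestor of $U$. So $w(\sigma(U))$ is
at most the total cost of $2d+1$ cheapest walls, which is $O(f(n))$ by
Lemma~\ref{lem:wall}.

\emph{Vertices and edges are covered.} Let $C$ and $C'$ be equal or adjacent.
By Lemma~\ref{lem:balls} there is a point in $B_C\cap B_{C'}$, and this point
lies in some leaf $U$. Both balls meet $U$ and neither lies in its interior, so
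both meet $\bd U$. Thus $C,C'\in\sigma(U)$.

\emph{The bags containing a class $C$ form a subtree.} The boxes that have
$B_C$ in their interior form a path that starts at the root; let $U_C$ be the
last one. Suppose that $C\in\sigma(U)$. If $B_C$ misses $\bd U$, then it meets
$W_U$, so it lies in the interior of $U$ but of neither child, and $U=U_C$. If
$B_C$ meets $\bd U$, then $U$ has a parent $U'$, and $C\in\sigma(U')$ because
$\bd U\subseteq\bd U'\cup W_{U'}$. So from any bag that contains $C$ we can
walk up to $U_C$ through bags that contain $C$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems~\ref{thm:sep} and~\ref{thm:tw}]
Let $S$ be a bag given by Lemma~\ref{lem:tree}. Then $|S|\leq w(S)=O(f(n))$.
If $d=2$, then $\gamma(S)\leq|S|\log(n+1)=O(\log^2n)$, and if $d\geq3$, then
$\gamma(S)\leq w(S)=O(f(n))$. Partition (a) now gives
Theorem~\ref{thm:tw}(i), and partitions (b) and (c) give
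Theorem~\ref{thm:tw}(ii).

For Theorem~\ref{thm:sep}, use partition (c) and let $T$ be the tree of the
decomposition. One of the bags is a balanced separator, by the following
standard argument. For each class $C$, put mass $|C|$ on one node whose bag
contains $C$. Start at any node $t$, and while some component of $T-t$ has mass
more than $n/2$, step into that component. The walk never turns back, so it
stops at some node $t$. The classes of a component of $G-\bigcup\sigma(t)$ form
a connected subgraph of $G_\cP-\sigma(t)$, so all bags that contain them lie in
a single component of $T-t$. Hence that component of $G-\bigcup\sigma(t)$ has
at most $n/2$ vertices.
\end{proof}

\section{Computing the decompositions}

It remains to prove the running times. The steps at the end of
Section~\ref{sec:tw} take polynomial time, so it suffices to compute a
decomposition as in Lemma~\ref{lem:tree}.

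\paragraph*{With an embedding.}
As usual for geometric input, we work on a real RAM with square roots.
Partition (c) is computed directly from its definition. We may assume that
$G_\cP$ is connected, since decompositions of the components can be joined by
arbitrary tree edges. The union of the balls then has hyperbolic diameter at
most $2Rn$. If one leader has height $h$, the union therefore fits into a cube
$U_0$ of side $he^{O(n)}$, while every ball has Euclidean diameter at least
$he^{-O(n)}$. So the tree of Lemma~\ref{lem:tree} has depth $O(n)$. At each
depth at most $n$ boxes are split, because they have disjoint interiors and
each contains a ball. Thus the tree has $O(n^2)$ nodes.

To split a box, fix a longest side. The positions at which a wall across this
side meets a given ball form an interval, found by solving a quadratic
inequality. Sweeping over these at most $n$ intervals finds the cheapest
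position. The whole construction takes deterministic polynomial time.

\paragraph*{Without an embedding.}
We use the algorithm of Bodlaender et al.~\cite{BDDFLP16}: given an $N$-vertex
graph and an integer $t$, in deterministic $2^{O(t)}N$ time it either returns a
tree decomposition of width at most $5t+4$ or correctly reports that the
treewidth exceeds $t$.

Weights are handled as in~\cite{BBKMZ20}. Form a graph $H$ by replacing each
vertex $C$ of $G_\cP$ with a clique $K_C$ on $w(C)\leq|C|$ vertices, and
joining $K_C$ completely to $K_{C'}$ whenever $C$ and $C'$ are adjacent. Making
the same replacement in the bags of Lemma~\ref{lem:tree} shows that $H$ has
treewidth $O(f(n))$. Trying $t=1,2,\dots$, we find a decomposition of $H$ of
width $O(f(n))$ in $2^{O(f(n))}$ time.

Now replace each bag $X$ by $S=\{C : K_C\subseteq X\}$, so that
$w(S)\leq|X|=O(f(n))$. In a tree decomposition every clique lies in some bag.
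Applied to $K_C$ and $K_C\cup K_{C'}$, this shows that all vertices and edges
of $G_\cP$ are covered. The nodes whose new bags contain $C$ form an
intersection of subtrees, which is a subtree. So we have the required
decomposition of $G_\cP$, and the proofs of Theorems~\ref{thm:sep}
and~\ref{thm:tw} are complete.\qed

\section{Conclusion}

A single recursion on Euclidean boxes gives the separator and treewidth bounds
of~\cite{KB20} in all dimensions. The drop in dimension has a visible cause:
level $j$ has only $2^{j(d-1)}$ cells, because small balls must stay close to
the bounding hyperplane of the model. The plane differs from higher dimensions
only in that the resulting sum $\sum_i i^{-1/(d-1)}$ is harmonic. We mention
two questions that the proof leaves open.

\begin{itemize}
\item \textbf{Growing radii.} Our constants deteriorate as $\rho$ grows, unlike
those of the planar separator in~\cite{BHKWW25}. Can the box recursion be
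adapted to balls whose radius depends on $n$?
\item \textbf{No embedding.} For $d\geq3$, can a decomposition of weight
$O(n^{1-1/(d-1)})$ be found in polynomial time from the graph alone?
\end{itemize}

\end{document}
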